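\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Diophantine inequalities in two primes]{Diophantine inequalities in two primes and prime integer parts of polynomials over function fields}
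\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a polynomial of degree $d$ over $\Fq((1/T))$ with an irrational non-constant coefficient. We prove that, for some $\delta>0$, the inequality $|g(P)-Q|<|P|^{-\delta}$ has infinitely many solutions in irreducible $P,Q\in\Fq[T]$, provided that the characteristic exceeds $d$ and that $q$ exceeds a bound depending only on $d$. In particular, the integer part of $g$ takes infinitely many prime values, even at prime arguments. The field is fixed and may be a prime field. We also count the solutions, with a power saving.

The proof rests on a vanishing theorem, in a linear range of degrees, for the cohomology of a variety of ordered roots. We deduce it from a factorization of the nearby cycles at infinity in terms of explicit \textit{local models}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

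\subsection{Context and overview}

Let $g$ be a real polynomial with positive leading coefficient and with an irrational non-constant coefficient. It is expected that $\lfloor g(n)\rfloor$ is prime for infinitely many $n$. For linear $g$ this follows from Vinogradov's estimates. In higher degree the problem is open, for instance for $\lfloor\sqrt2\,n^2\rfloor$, although there are results for almost all coefficients (\cite{Har}).

If the argument must also be prime, the linear case is already open. The inequality $|\alpha p_1+\beta-p_2|<\epsilon$ is the irrational counterpart of the Goldbach and twin prime equations. It has been solved with a third prime variable (\cite{Va}), and there are results for almost all values of the parameters (\cite{Har}, \cite{LP}, \cite{BCP}).

This article solves both problems over $\Fq[T]$, for every fixed $q$ that is large in terms of $\deg g$ and has characteristic greater than $\deg g$.

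In that setting, the distribution of the fractional parts of $g$ is studied in \cite{LLW}, and linear inequalities with one prime variable in \cite{BM}. For fixed $q$, Sawin and Shusterman proved the twin prime and quadratic Bateman--Horn conjectures when $q$ is large compared with the characteristic (\cite{SS1}, \cite{SS2}). Sawin treated primes in progressions to large squarefree moduli (\cite{Sa2}), and Gou, Wang and Xu recently obtained the twin prime and Goldbach asymptotics for all large odd $q$ (\cite{GWX}). These four works count prime values of polynomials of degree at most two with coefficients in $\Fq[T]$. We know of no earlier result giving prime integer parts for every irrational $g$ of a given degree $d\geq2$, or solving the linear inequality in two primes for every irrational $\alpha$.

\subsection{Main theorem about primes}

\subsubsection{Irrational polynomials}
Let $p$ be the characteristic of $\Fq$. For $x\in\Fq((1/T))$ put $|x|=q^{\deg x}$, and write $x=[x]+\{x\}$ with $[x]\in\Fq[T]$ and $|\{x\}|<1$. We call
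$$g(X)=\alpha_dX^d+\dots+\alpha_0\in\Fq((1/T))[X],\qquad\alpha_d\neq0,$$
\textit{irrational} if $\alpha_i\notin\Fq(T)$ for some $i\geq1$. The largest such $i$ is denoted by $e$.

\begin{thmA}
For every $d\geq1$ there are $q_0$ and $\delta>0$ with the following property. If $p>d$, $q\geq q_0$, and $g$ is irrational of degree $d$, then
$$|g(P)-Q|<|P|^{-\delta}$$
has infinitely many solutions in irreducible $P,Q\in\Fq[T]$ with $P$ monic. In particular, $[g(P)]$ is irreducible for infinitely many irreducible $P$.
\end{thmA}

No Diophantine condition is imposed on $g$. Some condition on $p$ is necessary, since $[\beta^pf^p]=[\beta f]^p$. Theorem \ref{main} below is a quantitative version. Our $q_0$ is very large and our $\delta$ very small, and the method gives nothing for small $q$ or over the integers.

\subsection{The variety of ordered roots}

Following Hast and Matei (\cite{HM}) and Sawin (\cite{Sa1}), we consider a variety $\CR$ whose points are, up to a change of variables, monic polynomials $f$ of degree $n$ together with orderings of the roots of $f$ and of $[g(f)]$. Roughly, our geometric result is the following.

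\begin{thmB}
For suitable degrees $n$ there are $r$ and $\nu$, both small constant multiples of $n$, such that the sign character of the group permuting $r$ of the roots does not occur in $H^i_c(\CR)$ for $i>2n-\nu$.
\end{thmB}

In \cite{Sa1} the analogous vanishing follows from the smallness of the singular locus of a compactification. Here roots collide along the entire hyperplane at infinity. If $e<d$, the polynomial $[g(f)]$ even degenerates there to a fixed multiple of a $d$-th power.

We therefore compute with the nearby cycles along this hyperplane. Outside a set of large codimension they are tensor products, with one factor for each cluster of colliding roots. Each cluster containing $d+1$ of the $r$ chosen roots raises the lowest degree in which the sign character can occur by one. A Lefschetz-type argument on the space of the chosen roots then shows that only configurations with $\nu$ such clusters need to be examined.

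\subsection{Structure of the article}

Section \ref{recollections} collects general tools, and Section \ref{statements} gives the precise forms of Theorems A and B. The local models are constructed in Section \ref{proofsI} and used in Section \ref{proofsII} to prove the vanishing theorem. Section \ref{proofsIII} deduces the results on primes.

\subsection{Conventions and notation}

\subsubsection{Polynomials}
Let $k$ be an algebraic closure of $\Fq$. The symbols $\deg$, $[\,\cdot\,]$ and $\{\cdot\}$ extend to $k((1/T))$, and $\res$ is the coefficient of $T^{-1}$. For polynomials $a,a',E$ with $\deg a<\deg E$ we have
\begin{equation}\label{residues}
\res\bigl(\tfrac aE\,[x]\bigr)=\res\bigl(\tfrac aE\,x\bigr),\qquad\res\bigl(a'\{x\}\bigr)=\res(a'x).
\end{equation}
We write $M_n$ for the affine space of monic polynomials of degree $n$. Sums over $M_n$ run over its $\Fq$-points, and divisors in sums are monic. The M\"obius and von Mangoldt functions are $\mu$ and $\Lambda$. We put $\theta(f)=\deg f$ if $f$ is irreducible, and $\theta(f)=0$ otherwise. These three functions are invariant under $\Fq^\times$.

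\subsubsection{Sheaves}
We use constructible $\overline{\mathbb Q}_\ell$-complexes with $\ell\neq p$. Functors are derived, cohomology is taken over $k$, and Tate twists are omitted. The standard and perverse t-structures are written $D^{\geq c}$ and $\pD^{\geq c}$, and $\BD$ is Verdier duality. We fix a non-trivial character $\psi$ of $\Fq$, with Artin--Schreier sheaf $\CL_\psi$. The superscript $\sgn$ denotes the part on which a symmetric group acts by its sign.

\section{Recollections -- Perverse estimates, nearby cycles, and point counts}
\label{recollections}

\subsection{Perverse estimates}

\subsubsection{Basic facts}
We need the following facts from \cite[Sec. 4]{BBD}.
\begin{itemize}
\item[(P1)] On a variety of dimension $\leq m$ we have $D^{\leq c}\subset\pD^{\leq c+m}$ and $\pD^{\geq c}\subset D^{\geq c-m}$.
\item[(P2)] The functors $j_*$ and $i^!$, for open and closed immersions respectively, preserve $\pD^{\geq c}$. Smooth pullback of relative dimension $m$ maps $\pD^{\geq c}$ to $\pD^{\geq c+m}$.
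\item[(P3)] The $*$-restriction to a closed subscheme locally defined by $m$ equations maps $\pD^{\geq c}$ to $\pD^{\geq c-m}$.
\end{itemize}

\begin{lemma}\label{extension}
Let $\CF\in\pD^{\geq c}(Y)$, and let $Y'\subset Y$ be closed of dimension $\leq c-\nu$. If $\CF$ lies in $D^{\geq\nu}$ away from $Y'$, then $\CF\in D^{\geq\nu}(Y)$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the inclusions of $Y'$ and of its complement. In the triangle $i_*i^!\CF\to\CF\to j_*j^*\CF$, the first term lies in $D^{\geq\nu}$ by (P1) and (P2), and the third by hypothesis.
\end{proof}

\subsubsection{A Lefschetz lemma}
The next lemma is a variant of the passage to affine cones in Deligne's form of the connectedness theorem; see \cite{FL}.

\begin{lemma}\label{lefschetz}
Let $r=2m\nu$ with $m,\nu\geq1$, and regard $\BP^r$ as the space of effective divisors of degree $r$ on $\BP^1$. Let $Z_0\subset\BP^1$ be finite and let $\CQ\in\pD^{\geq r}(\BP^r)$. Suppose that the stalk of $\CQ$ lies in $D^{\geq\nu}$ at every divisor having multiplicity $\geq m$ at $\nu$ distinct points outside $Z_0$. Then $H^i(\BP^r,\CQ)=0$ for $i<\nu$.
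\end{lemma}

\begin{proof}
Pull $\CQ$ back to $\BA^{r+1}\smallsetminus0$ and take the $*$-extension $\widehat\CQ$ to $\BA^{r+1}$. It lies in $\pD^{\geq r+1}$. By the contraction principle (\cite[Lemma 6]{Br}), its stalk at $0$ is $R\Gamma(\BA^{r+1}\smallsetminus0,\CQ)$.

Consider the $m$-th power map $\BA^{2\nu+1}\to\BA^{r+1}$ on binary forms. Factoring it through its graph and using (P2) and (P3), we see that the pullback of $\widehat\CQ$ lies in $\pD^{\geq2\nu+1}$. The forms with fewer than $\nu$ distinct zeros outside $Z_0$, together with the zero form, make up a closed set of dimension $\leq\nu$. Away from it the pullback lies in $D^{\geq\nu}$. By Lemma \ref{extension} the same holds at the origin.

Thus $H^i(\BA^{r+1}\smallsetminus0,\CQ)=0$ for $i<\nu$. By the Gysin sequence, $H^{i-2}(\BP^r,\CQ)$ surjects onto $H^i(\BP^r,\CQ)$ for these $i$, and the claim follows by induction on $i$.
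\end{proof}

\subsection{Nearby cycles}

Let $t:Y\to\BA^1$ be a morphism and let $y$ be a $k$-point with $t(y)=0$. The \textit{Milnor fiber} $\Phi$ at $y$ is the geometric generic fiber of the induced map between the strict henselizations at $y$ and at $0$. For a sheaf $\CF$ on the open set $j:\{t\neq0\}\to Y$, the full nearby cycles have stalk $\Psi(\CF)_y=R\Gamma(\Phi,\CF)\in D^{\geq0}$. We use the following properties (see \cite{Il}).
\begin{itemize}
\item[(N1)] We have $(j_*\CF)_y=R\Gamma(I,\Psi(\CF)_y)$, where $I$ is the inertia group.
\item[(N2)] The functor $\Psi$ commutes with smooth pullback and with finite pushforward. If $t$ is smooth at $y$, then $\Phi$ is connected.
\item[(N3)] On a fiber product over $\BA^1$ there is a functorial isomorphism $\Psi(\CF_1\boxtimes\CF_2)\cong\Psi(\CF_1)\boxtimes\Psi(\CF_2)$ (Gabber; \cite[Thm. 4.7]{Il}).
\end{itemize}

\subsection{Point counts}

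\subsubsection{Two general bounds}
Let $W\subset\BA^a$ be defined over $\Fq$ by $m$ equations of degree $\leq\Delta$, where $\Delta\geq1$. B\'ezout's inequality gives
\begin{equation}\label{bezout}
\#W(\Fq)\leq\Delta^mq^{\dim W}.
\end{equation}
For a polynomial $H$ of degree $\leq\Delta$, Katz (\cite[Thm. 12]{Ka}) has shown that
\begin{equation}\label{katz}
\textstyle\sum_i\dim H^i_c(W,H^*\CL_\psi)\leq3(\Delta+2)^{a+m}.
\end{equation}
We also recall the estimate of Weyl and Birch (\cite{Bi}).

\begin{lemma}\label{birch}
Let $H$ be a polynomial of degree $e$ on $\BA^m$ over $\Fq$, with $2\leq e<p$. Suppose that the critical locus of its leading form has codimension $\geq L$. Then
$$\Bigl|q^{-m}\sum_{w\in\Fq^m}\psi(H(w))\Bigr|^{2^{e-1}}\leq e^mq^{-L}.$$
\end{lemma}

\begin{proof}
Let $W\subset(\BA^m)^{e-1}$ be the locus where the polarization of the leading form vanishes identically in its last argument. After $e-1$ applications of the Cauchy--Schwarz inequality, the left side is at most $q^{-(e-1)m}\#W(\Fq)$. The cone $W$ meets the diagonal in the critical locus, so it has codimension $\geq L$. Now apply \eqref{bezout}.
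\end{proof}

\section{Statements -- The asymptotic formula and the vanishing theorem}
\label{statements}

\subsection{The asymptotic formula}

\subsubsection{Admissible degrees}
From now on $p>d$. Fix $0<\eta\leq\frac12$ and put
$$\eps=\frac{\eta}{32(d+1)6^d}.$$
For irrational $g$, call $n$ \textit{admissible} if $\alpha_e$ has a continued fraction convergent whose denominator has degree between $\eta n$ and $n/2$.

There are always infinitely many admissible $n$. For $\eta=\frac14$, every large $n$ is admissible when $\alpha_e$ is quadratic, and also for almost every $\alpha_e$. By Liouville's inequality the same holds with $\eta=\frac1{2m}$ when $\alpha_e$ is algebraic of degree $m$.

\begin{theorem}\label{main}
Let $q\geq(d+3)^{64d/\eps}$, let $g$ be irrational of degree $d$, and let $\lambda$ be either the constant function $1$ or $\theta$. For large admissible $n$ and integers $0\leq h\leq\eps n$,
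\begin{align*}
\sum_{f\in M_n,\ |\{g(f)\}|<q^{-h}}\lambda(f)\,\theta([g(f)])&=q^{n-h}+O(q^{n-\eps n/5}),\\
\sum_{f\in M_n,\ |\{g(f)\}|<q^{-h}}\lambda(f)\,\mu([g(f)])&=O(q^{n-\eps n/5}).
\end{align*}
The implied constants depend only on $q$, $g$ and $\eta$.
\end{theorem}

Theorem A follows, with $\delta=\eps/10$, on taking $\eta=\frac12$, $\lambda=\theta$ and $h=\lceil\eps n/10\rceil$.

\subsection{The vanishing theorem}

\subsubsection{Parameters}
Given $n$, set
$$\nu=\lfloor\eps n\rfloor,\qquad r=2(d+1)\nu,\qquad L=2^{d+3}r,$$
so that $3^dL\leq\eta n/2$. The \textit{height} $\hgt(\beta)$ of $\beta\in k((1/T))$ is the least degree of a non-zero $v\in k[T]$ such that
$$\res(v\beta w)=0\quad\text{for all }w\in k[T]\text{ with }\deg w<n-2L.$$

\subsubsection{Normalized data}\label{normalized}
Until Subsection \ref{conclusion} we work with the following data, to which Theorem \ref{main} will be reduced there:
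\begin{itemize}
\item coprime $b,c\in\Fq[T]$ with $b$ monic, and $\xi\in\Fq[T]$ with $\deg\xi<r$;
\item a polynomial $g=\sum_{i\leq d}\alpha_iX^i$ over $\Fq[T,T^{-1}]$ such that $\alpha_d$ has leading coefficient $1$;
\item an index $1\leq e\leq d$ such that $\alpha_i\in\Fq[T]$ for $i>e$, and
\begin{equation}\label{W}
\hgt(\alpha_e)>3^dL.
\end{equation}
\end{itemize}
We assume that $n$ is large in terms of $d$, $\eta$, and an upper bound for $|\deg\alpha_d|$ and the degrees of $b$, $c$ and the $\alpha_i$. For $f\in M_n$ the polynomials
$$F=bf+c\qquad\text{and}\qquad G=[g(f)]$$
are then monic, of degrees $N_1=n+\deg b$ and $N_2=dn+\deg\alpha_d$.

\subsubsection{The variety $\CR$}
Let $\BA^N\to M_N$ be the map $(x_i)\mapsto\prod(T-x_i)$, and use $(F,G)$ to form
$$\CR=M_n\underset{M_{N_1}\times M_{N_2}}{\times}\bigl(\BA^{N_1}\times\BA^{N_2}\bigr).$$
It is finite and flat over $M_n$. Let $\CL$ denote the pullback of $\CL_\psi$ along $f\mapsto\res(\xi g(f))$, on $M_n$ and on any space over it. We \textit{mark} either the first $r$ roots of $F$ or the first $r$ roots of $G$. The group $S_r$ acts on $\CR$ by permuting the marked roots.

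\begin{theorem}\label{vanishing}
For either marking, $H^i_c(\CR,\CL)^{\sgn}=0$ for all $i>2n-\nu$.
\end{theorem}

\section{Proofs I --- Local models}
\label{proofsI}

\subsection{Homogenization}

Let $V$ be the space of polynomials of degree $\leq n$, and let $t:V\to\BA^1$ be the coefficient of $T^n$. Thus $M_n=\{t=1\}$ is an open subset of $\BP(V)=\BP^n$. Put $u=1/T$, and for $f\in V$ define
$$S=\sum_{i\leq e}t^{e-i}\alpha_if^i,\qquad y=[S],\qquad\sigma=T\{S\},\qquad\tilde f=u^nf.$$
Then $y\in k[T]$, while $\sigma$ and $\tilde f$ lie in $k[u]$, and $\tilde f(0)=t$. We extend $F$ and $G$ to homogeneous maps on $V$ by
\begin{equation}\label{finite}
F=bf+tc,\qquad G=\sum_{i>e}t^{d-i}\alpha_if^i+t^{d-e}y.
\end{equation}
We view their values as sections of $\CO(N_1)$ and $\CO(N_2)$ on $\BP^1$. Near $\infty$ these sections are given by
\begin{equation}\label{infinite}
\begin{aligned}
u^{N_1}F&=(u^{N_1-n}b)\tilde f+t\,u^{N_1}c,\\
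u^{N_2}G&=\sum_{i\leq d}t^{d-i}(u^{N_2-in}\alpha_i)\tilde f^{\,i}-t^{d-e}u^{N_2+1}\sigma.
\end{aligned}
\end{equation}
The right sides of \eqref{finite} are polynomials in $(T,t,f,y)$, and those of \eqref{infinite} are polynomials in $(u,t,\tilde f,\sigma)$. On $\{t\neq0\}$, the sheaf $\CL$ is attached to the function $t^{-e}\res(\xi u\sigma)$, which depends only on $t$ and on $\sigma\bmod u^r$.

\subsection{Transversality}

\subsubsection{Loci of small height}
Let $V_0=\{t=0\}$, a space of dimension $n$. The sets
$$Z_i(m)=\{f\in V_0:\hgt(\alpha_ef^i)\leq m\}$$
are defined by a rank condition, so they are closed cones.

\begin{lemma}\label{height}
We have $\dim Z_{e-1}(2L)<n-2L$. For $e=1$ this set is empty.
\end{lemma}

\begin{proof}
Let $1\leq i<e$ and $3m<n$. We claim that if $Z_i(m)$ has codimension $\leq m$ in $V_0$, then $Z_{i-1}(3m)$ has codimension $\leq3m$.

The non-zero $v$ of degree $\leq m$ form, up to scalars, a space of dimension $m$. Hence for some such $v$ the equations
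$$\res(v\alpha_ef^iw)=0\qquad(\deg w<n-2L)$$
define a scheme having a component of codimension $\leq2m$. At each point $f$ of this component, the Zariski tangent space contains a non-zero polynomial $v'$ of degree $\leq2m$. This means that $i\res(vv'\alpha_ef^{i-1}w)=0$ for all the $w$ above. Since $i\neq0$ in $k$, the component lies in $Z_{i-1}(3m)$, which proves the claim.

If the lemma were false, iterating the claim would show that $Z_0(3^{e-1}\cdot2L)$ is non-empty. This contradicts \eqref{W}.
\end{proof}

\subsubsection{The cone $\Sigma_1$}
Put $\omega(f)=\sum_{1\leq i\leq e}i\,t^{e-i}\alpha_if^{i-1}$, and let $\Sigma_1\subset V$ be the closed cone on which $\hgt(\omega(f))\leq2L$. It meets the hyperplane $V_0$ in $Z_{e-1}(2L)$. Therefore it has codimension $>2L$.

\begin{lemma}\label{submersion}
For every monic $E\in k[T]$ of degree $\leq L$, the map
$$(f,y,\tilde f,\sigma):\ V\longrightarrow(k[T]/E)^2\times(k[u]/u^L)^2$$
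is smooth away from $\Sigma_1$.
\end{lemma}

\begin{proof}
We may assume that $\deg E=L$. The components $(f,\tilde f)$ form a surjective linear map, whose kernel consists of the $Ew$ with $\deg w\leq n-2L$. In the direction $Ew$ the derivative of $t$ is zero, and the derivatives of $y$ and $\sigma$ are $[\omega Ew]$ and $T\{\omega Ew\}$.

By \eqref{residues}, a non-zero linear form in the components $(y,\sigma)$ takes on this tangent vector the value
$$\res\bigl(\tfrac aE[\omega Ew]\bigr)+\res\bigl(a'\{\omega Ew\}\bigr)=\res\bigl((a+a'E)\,\omega w\bigr),$$
where $a$ and $a'$ have degree $<L$ and are not both zero. The polynomial $a+a'E$ is non-zero of degree $<2L$. Away from $\Sigma_1$, the value is therefore non-zero for some $w$.
\end{proof}

\subsection{The exceptional locus}

\subsubsection{Definition}
Let $\Sigma\subset V$ be the closure of the union of the following three cones:
\begin{itemize}
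\item the cone $\Sigma_1$;
\item the set of $f$ with $\deg f\leq n-2r$;
\item the set of $f$ for which the square of a monic polynomial of degree $2r$ divides $FG$ (if $t\neq0$) or divides $fy$ (if $t=0$).
\end{itemize}
For $f\notin\Sigma$, the polynomial $FG$, respectively $fy$, is non-zero, and its multiple roots have total multiplicity $<6r$.

\begin{lemma}\label{exceptional}
\begin{itemize}
\item[]
\item[(a)] The cone $\Sigma$ has codimension $\geq2r$.
\item[(b)] For $D\in M_r(k)$, each of the conditions $D\mid F$ and $D\mid G$ defines a subset of $M_n$ of dimension $\leq n-r$.
\item[(c)] The variety $\CR$ is smooth of dimension $n$ at all points lying over $M_n\smallsetminus\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in M_n\smallsetminus\Sigma_1$, and let $E_1\mid F$ and $E_2\mid G$ be monic with $\deg E_1E_2\leq L$. Then $E_1$ is prime to $b$. By Lemma \ref{submersion} and \eqref{finite}, the map
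\begin{equation}\label{pair}
(F\bmod E_1,\ G\bmod E_2):\ M_n\longrightarrow k[T]/E_1\times k[T]/E_2
\end{equation}
is smooth at $f$. As $\Sigma_1$ has codimension $>2L$, this proves (b).

For (a) it remains to treat the third cone, away from $\Sigma_1$. Fix $a\in M_{2r}$ and one of the finitely many factorizations $a^2=E_1E_2$. The conditions $E_1\mid F$, $E_2\mid G$ have codimension $\geq4r$ on $\{t\neq0\}$, by the smoothness of \eqref{pair}. The conditions $E_1\mid f$, $E_2\mid y$ have codimension $\geq4r$ by Lemma \ref{submersion}. Varying $a$ adds at most $2r$ dimensions.

For (c), consider a point of $\BA^N$ lying over $H\in M_N$. The image of the differential there is spanned by the polynomials $H/(T-x)$ with $H(x)=0$. Its cokernel is thus $k[T]/(H/\operatorname{rad}H)$. So the two maps in the fiber product defining $\CR$ are transversal, by \eqref{pair} with $E_1=F/\operatorname{rad}F$ and $E_2=G/\operatorname{rad}G$.
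\end{proof}

\subsection{Construction of the local models}\label{models}

\subsubsection{Special points}
Let $Z_0\subset\BP^1$ consist of $\infty$, the roots of $b$, and, if $e<d$, the roots of $\alpha_d$. Fix $f_0\in V_0\smallsetminus\Sigma$, and let $y_0$, $F_0$, $G_0$ be the values of $y$, $F$, $G$ at $f_0$. We have
$$F_0=bf_0,\qquad G_0=\begin{cases}y_0&\text{if }e=d,\\ \alpha_df_0^d&\text{if }e<d.\end{cases}$$
Call $z\in\BP^1$ \textit{special} if it lies in $Z_0$ or is a multiple root of $f_0y_0$.

The orders of vanishing of $F_0G_0$ at the finite special points sum to at most $6(d+1)r+O(1)\leq L$. Its order of vanishing at $\infty$ is $(d+1)(n-\deg f_0)$, which is less than $2(d+1)r\leq L-r$.

\subsubsection{The spaces $Y_z$}
For a finite special point $z$, let $A_z$ be the affine space of tuples $(t,B,C,\phi,\upsilon)$, where:
\begin{itemize}
\item $B$ and $C$ are monic polynomials in $T$, whose degrees are the orders of $F_0$ and $G_0$ at $z$;
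\item $\phi$ and $\upsilon$ are residue classes modulo $BC$.
\end{itemize}
The \textit{local model} $Y_z\subset A_z$ is cut out by the conditions that $B$ and $C$ respectively divide the two expressions \eqref{finite}, with $(\phi,\upsilon)$ in place of $(f,y)$.

We define $Y_\infty\subset A_\infty$ in the same way, in the coordinate $u$, using \eqref{infinite} with $(\phi,\upsilon)$ in place of $(\tilde f,\sigma)$. There are two changes: the residue classes are taken modulo $u^rBC$, and we require $t=\phi(0)$.

Each $Y_z$ has a base point $o_z$. At this point $t=0$, the polynomials $B$ and $C$ are powers of $T-z$ or of $u$, and $(\phi,\upsilon)$ comes from $f_0$.

\begin{proposition}\label{factorization}
There are an \'etale neighborhood $V'$ of $f_0$ in $V$ and a smooth morphism over $\BA^1$
$$V'\longrightarrow\prod_{z\text{ special}}Y_z\qquad(\text{fiber product over }\BA^1)$$
which sends $f_0$ to $(o_z)$. Under it, the polynomials $B$ and $C$ on $Y_z$ pull back to the factors of $F$ and $G$ whose zeros specialize to $z$.
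\end{proposition}

\begin{proof}
Let $\mathcal B$ be the affine space of all tuples $(B_z,C_z)_z$. Reducing $(f,y)$ at the finite special points, and $(\tilde f,\sigma)$ at $\infty$, defines a morphism
$$V\times\mathcal B\longrightarrow\prod_zA_z\qquad(\text{fiber product over }\BA^1)$$
of smooth $\mathcal B$-schemes. Over the base point of $\mathcal B$, the Chinese remainder theorem and the degree bounds above identify it with the map of Lemma \ref{submersion} followed by a linear surjection. Hence it is smooth at the point lying over $f_0$.

The preimage of $\prod_zY_z$ is the scheme of $(f,(B_z,C_z)_z)$ such that $B_z\mid F$ and $C_z\mid G$ in the respective coordinates. By base change, it is smooth over $\prod_zY_z$ at our point. By Hensel's lemma it is \'etale over $V$ there, since each factor is prime to its cofactor.
\end{proof}

\section{Proofs II --- The vanishing theorem}
\label{proofsII}

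\subsection{Factorization of the nearby cycles}

\subsubsection{Notation}
We keep the point $f_0$ of Subsection \ref{models}. Let $\overline\CR\to V\smallsetminus\Sigma$ be the finite flat scheme of orderings of the zeros of $F$ and of $G$ in $\BP^1$. Over $\{t\neq0\}$ it is the pullback of $\CR$ along $f\mapsto f/t$.

For special $z$, let $\widetilde Y_z\to Y_z$ be the finite flat scheme of orderings of the roots of $B$ and of $C$. On the part of $Y_z$ where $t\neq0$ we define a sheaf $\CF_z$ by pushforward from $\widetilde Y_z$. For $z\neq\infty$ we push forward the constant sheaf. For $z=\infty$ we push forward $\CL^{-1}$, which is defined there because $\upsilon$ is given modulo $u^r$.

We now combine Proposition \ref{factorization} with (N3). Nearby cycles on a space that factorizes over $\BA^1$ are treated in the same way in \cite[Sec. 5.2]{Sch}.

\begin{proposition}\label{kunneth}
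For $x\in\overline\CR$ lying over $f_0$ there is an isomorphism
$$\Psi(\CL^{-1})_x\ \cong\ U\otimes\bigotimes_{z\text{ special}}\Psi(\CF_z)_{o_z},$$
where $U$ is a vector space in degree $0$. For each special $z$, it is equivariant for the permutations of those roots of $F$, and of those roots of $G$, which $x$ places at $z$.
\end{proposition}

\begin{proof}
Let $\CO$ be the strict henselization of $V$ at $f_0$, and let $\Phi$ be the Milnor fiber. Over $\CO$, the sections $F$ and $G$ have factors $B_z$ and $C_z$ indexed by the zeros $z$ of $F_0G_0$. The Milnor fiber of $\overline\CR$ at $x$ is the fiber product over $\Phi$ of the schemes of orderings of the roots of all these factors. By Proposition \ref{factorization}, (N2) and (N3), it suffices to show that these schemes are trivial \'etale covers of $\Phi$ when $z$ is not special.

If $e=d$, then $B_z$ and $C_z$ have degree $\leq1$ for such $z$, and there is nothing to prove. Let $e<d$. Then $z$ is a simple root of $f_0$, with $\alpha_d(z)y_0(z)\neq0$. So $B_z$ is linear and $C_z$ has degree $d$. Let $\zeta\in\CO$ be the root of $f$ lifting $z$. Adjoin $s$ with $s^d=t$, and substitute $T=\zeta+s^{d-e}\tau$ in \eqref{finite}. The term with index $i$ is divisible by $s^{d(d-e)+e(d-i)}$, and therefore
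$$s^{-d(d-e)}G\ \equiv\ \alpha_d(\zeta)f'(\zeta)^d\tau^d+y(\zeta)\pmod s.$$
Over the residue field the right side has $d$ distinct roots, because $p>d$. By Hensel's lemma $C_z$ splits over $\CO[s]$, and the differences of its roots are units times $s^{d-e}$. These differences are invertible on $\Phi$.
\end{proof}

\subsection{A single cluster}

The following lemma is the source of all the vanishing.

\begin{lemma}\label{cluster}
Let $z\notin Z_0$ be special. Let $S_{d+1}$ act on $\widetilde Y_z$ by permuting $d+1$ of the roots of $B$, or $d+1$ of the roots of $C$. Then $\Psi(\CF_z)_{o_z}^{\sgn}\in D^{\geq1}$.
\end{lemma}

\begin{proof}
Let $\Phi_z$ be the Milnor fiber of $Y_z$ at $o_z$. It is connected, as one sees by applying Proposition \ref{factorization}, (N2) and (N3) to constant sheaves. Let $\widetilde\Phi_z\to\Phi_z$ be the pullback of $\widetilde Y_z$. This cover is finite and flat, so each of its connected components surjects onto $\Phi_z$.

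The group $H^0(\Psi(\CF_z)_{o_z})$ consists of the locally constant functions on $\widetilde\Phi_z$. An anti-invariant function vanishes at any point where two of the $d+1$ chosen roots coincide. It therefore suffices to find such a point in every connected component.

We produce points of $\Phi_z$ as follows. Let $R$ be a polynomial ring over $k$, possibly $k$ itself. Let $t$ be a positive power of $s$, and let $\phi,\upsilon\in R[[s]][T]$ reduce to $f_0,y_0$ modulo $s$. Hensel's lemma gives unique monic factors $B$ and $C$ of the expressions \eqref{finite} that reduce to the prescribed powers of $T-z$. We obtain an $R[[s]]$-point of $Y_z$ reducing to $o_z$, and hence a morphism
$$\Omega=\Spec\bigl(R[[s]]\otimes_{k[[s]]}\overline{k((s))}\bigr)\longrightarrow\Phi_z.$$
The scheme $\Omega$ is integral, since its ring is a union of rings of the form $R((s'))$.

\smallskip
\textit{The case of $B$.} Take $R=k$, $t=s$, $\upsilon=y_0$ and $\phi=f_0-sc'$, where $bc'\equiv c$ modulo $(T-z)^{\deg B}$. Then $B$ is a power of $T-z$. All its roots coincide, and every component has a point lying over this one.

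\smallskip
\textit{The case of $C$ with $e=d$.} The same argument applies, with $\phi=f_0$ and $\upsilon=y_0$.

\smallskip
\textit{The case of $C$ with $e<d$.} Let $\gamma(T-z)^m$ be the lowest term of $f_0$ at $z$, so that $\deg C=dm$. Put $a=2(d-e)$. Put $\iota=1$ if $y_0(z)=0$, and $\iota=0$ otherwise. Take $R=k[\beta_0,\dots,\beta_{m-1}]$ and
$$t=s^{2dm-\iota},\qquad\upsilon=y_0+\iota s^{d-e},\qquad\phi=f_0-\sum_{i<m}\beta_is^{a(m-i)}(T-z)^i.$$
Substitute $T=z+s^a\tau$, and write $\beta(\tau)=\sum\beta_i\tau^i$. Modulo $s$ we get
$$s^{-am}\phi\equiv\gamma\tau^m-\beta(\tau),\qquad s^{-adm}t^{d-e}\upsilon\equiv\gamma'$$
for some $\gamma'\in k^\times$. Since $2dm-\iota>am$, the terms of \eqref{finite} with $e<i<d$ are divisible by $s^{adm+1}$. Hence
$$s^{-adm}G\ \equiv\ \alpha_d(z)\bigl(\gamma\tau^m-\beta(\tau)\bigr)^d+\gamma'\pmod s.$$

Let $v_1,\dots,v_d\in k$ be the distinct roots of $\alpha_d(z)v^d+\gamma'$. Up to a constant, the right side is the product of the monic polynomials $\tau^m-(\beta(\tau)+v_j)/\gamma$. These are pairwise comaximal in $R[\tau]$, as their differences are non-zero constants. By Hensel's lemma, $s^{-adm}C$ is a product of pairwise comaximal monic lifts $C_1,\dots,C_d\in R[[s]][\tau]$.

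For each $j$, the $m$ lower coefficients of $C_j$ reduce modulo $s$ to a system of affine coordinates on $\Spec R$. By Hensel's lemma again, some $\beta\in k[[s]]^m$ makes $C_j$ equal to $\tau^m$. This defines a point $w_j\in\Omega$.

Now take a connected component of $\widetilde\Phi_z$, and let $\Omega'$ be a connected component of its pullback to $\Omega$. On $\Omega'$ each ordered root of $C$ is a root of exactly one $C_j$. Two of the $d+1$ chosen roots thus belong to the same $C_j$. Since $\Omega'$ surjects onto $\Omega$, it has a point over $w_j$, and at this point the two roots coincide.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}

\subsubsection{The complex $\CP$}
Consider the finite map $\CR\to M_n\times M_r$ that records $f$ and the monic polynomial whose roots are the marked roots. Let $\CM$ be the sign part of the pushforward of $\CL$ along this map. Writing $j$ for the inclusion $M_n\times M_r\subset\BP^n\times\BP^r$, put
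$$\CP=j_*(\BD\CM)[-2n].$$
The support of $\CM$ has dimension $\leq n$, so $\CP\in\pD^{\geq n}$ by (P1) and (P2). The group $H^i(\BP^n\times\BP^r,\CP)$ is dual to $H^{2n-i}_c(\CR,\CL)^{\sgn}$. We must show that it vanishes for $i<\nu$.

Call a divisor $D\in\BP^r$ \textit{clustered} if it has multiplicity $\geq d+1$ at $\nu$ distinct points outside $Z_0$.

\begin{lemma}\label{stalk}
If $D$ is clustered, then the restriction of $\CP$ to $\BP^n\times\{D\}$ lies in $D^{\geq\nu}$.
\end{lemma}

\begin{proof}
By (P3) the restriction lies in $\pD^{\geq n-r}$. The image of $\Sigma$ in $\BP^n$ has dimension $\leq n-2r\leq(n-r)-\nu$. By Lemma \ref{extension} it suffices to consider the stalk at $(f_0,D)$ for $f_0\in V\smallsetminus\Sigma$. We may compute it after the smooth pullback from $\BP^n$ to $V\smallsetminus\Sigma$.

By Lemma \ref{exceptional}(c), this pullback of $\CP$ is obtained as follows: take the $*$-extension of $\CL^{-1}$ from $\{t\neq0\}$ to $\overline\CR$, push it forward along the finite map $\overline\CR\to(V\smallsetminus\Sigma)\times\BP^r$, and pass to the sign part. So our stalk is the sign part of the direct sum of the stalks of this extension at the points $x\in\overline\CR$ lying over $(f_0,D)$.

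Fix such an $x$, and let $z_1,\dots,z_\nu\notin Z_0$ be points at which $D$ has multiplicity $\geq d+1$. For each of them choose $d+1$ marked roots that $x$ places there. This gives a subgroup $(S_{d+1})^\nu\subset S_r$ fixing $x$. It is enough to prove that the sign part, for this subgroup, of the stalk at $x$ lies in $D^{\geq\nu}$.

If $t(f_0)\neq0$, the subgroup acts trivially on the stalk, and the sign part is zero. Let $t(f_0)=0$. Each $z_i$ is a zero of order $\geq d+1$ of $F_0$ or of $G_0$, and hence a multiple root of $f_0y_0$. So the $z_i$ are special. All tensor factors in Proposition \ref{kunneth} lie in $D^{\geq0}$. By Lemma \ref{cluster}, the sign parts of the factors indexed by $z_1,\dots,z_\nu$ lie in $D^{\geq1}$. Thus the sign part of $\Psi(\CL^{-1})_x$ lies in $D^{\geq\nu}$, and (N1) finishes the proof.
\end{proof}

\subsubsection{End of the proof}
Let $\CQ$ be the pushforward of $\CP$ to $\BP^r$. It is the $*$-extension from $M_r$ of $\BD(\pr_{2,!}\CM)[-2n]$. By Lemma \ref{exceptional}(b) and (P1),
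$$\pr_{2,!}\CM\ \in\ D^{\leq2n-2r}(M_r)\ \subset\ \pD^{\leq2n-r}(M_r).$$
Therefore $\CQ\in\pD^{\geq r}$. By proper base change and Lemma \ref{stalk}, the stalk of $\CQ$ at every clustered divisor lies in $D^{\geq\nu}$. Lemma \ref{lefschetz}, applied with $m=d+1$, gives $H^i(\BP^r,\CQ)=0$ for $i<\nu$. This proves Theorem \ref{vanishing}. \qed

\section{Proofs III --- Counting primes}
\label{proofsIII}

We keep the normalized data of Subsection \ref{normalized}. We now also assume the lower bound on $q$ from Theorem \ref{main}, so that
\begin{equation}\label{large}
(d+3)^{16dn}\leq q^{\eps n/4}.
\end{equation}
Put $\chi(f)=\psi(\res(\xi g(f)))$. For $0\leq i\leq N_1$ and $0\leq j\leq N_2$, define
$$\Xi_{i,j}=\sum_{f\in M_n}\chi(f)\sum_{D_1\in M_i,\ D_1\mid F}\ \sum_{D_2\in M_j,\ D_2\mid G}\mu(D_1)\mu(D_2).$$

\subsection{Long divisors}

\subsubsection{The sign sheaf}
Let $\CS_j$ be the sign part of the pushforward of the constant sheaf along $\BA^j\to M_j$. It is the extension by zero of a local system of rank one on the squarefree locus, and its trace function is $(-1)^j\mu$.

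We need Betti numbers that are only exponential in $n$. For this we describe $\CS_j$ by equations of bounded degree. Gou, Wang and Xu (\cite{GWX}) use such descriptions for the same purpose, and attribute the idea to Sawin and Shusterman. Ours is the geometric form of the classical expression of $\mu$ as a Ramanujan sum.

For $j\geq1$, let $W_j$ be the variety of $(D,a,a',w)$ with $D\in M_j$, with $a,a',w$ of degree $<j$, and with $aa'+Dw=1$. Its fiber over $D$ is the group of units modulo $D$. The function $\res(a/D)$ on $W_j$ is the coefficient of $T^{j-1}$ in $a$.

\begin{lemma}\label{ramanujan}
Over $k$, the $!$-pushforward of $\res(a/D)^*\CL_\psi$ along $W_j\to M_j$ is isomorphic to $\CS_j[-j]$.
\end{lemma}

\begin{proof}
Suppose that $D$ has a multiple root $z$. The translations $a\mapsto a+xD/(T-z)$, for $x\in\BG_a$, preserve the fiber and add $x$ to the function. So the stalk at $D$ vanishes.

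Over the squarefree locus, pull back to the space of ordered roots $(x_i)$. The coordinates $a(x_i)/D'(x_i)$ trivialize the family, with fiber $\BG_m^j$, and the function becomes their sum. Now $H^*_c(\BG_m,\CL_\psi)$ is a line in degree $1$. Its $j$-th tensor power is therefore a line in degree $j$ on which $S_j$ acts by the sign.
\end{proof}

\begin{proposition}\label{long}
If $\max(i,j)\geq r$, then $|\Xi_{i,j}|\leq3(d+3)^{16dn}q^{n-\nu/2}$.
\end{proposition}

\begin{proof}
Let $\CR_{i,j}$ be the variety of $f\in M_n$ together with factorizations $F=D_1D_1'$ and $G=D_2D_2'$ into monic polynomials, where $\deg D_1=i$ and $\deg D_2=j$. Up to sign, $\Xi_{i,j}$ is the alternating trace of Frobenius on
$$H^*=H^*_c\bigl(\CR_{i,j},\ \CL\otimes\CS_i(D_1)\otimes\CS_j(D_2)\bigr).$$
This is the part of $H^*_c(\CR,\CL)$ on which $S_i\times S_j$ acts by the sign and $S_{N_1-i}\times S_{N_2-j}$ acts trivially. By Theorem \ref{vanishing} it is zero in degrees $>2n-\nu$. By Deligne's theorem (\cite[Thm. 3.3.1]{De}), the Frobenius eigenvalues on $H^m$ have absolute value $\leq q^{m/2}$.

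It remains to bound $\dim H^*$. Pull $\CR_{i,j}$ back along $W_i\times W_j\to M_i\times M_j$, where $W_0$ is a point. By Lemma \ref{ramanujan}, $H^*$ is, up to shift, the compactly supported cohomology of the resulting variety with coefficients in the Artin--Schreier sheaf of
$$\res(\xi g(f))+\res(a_1/D_1)+\res(a_2/D_2).$$
This variety is defined in at most $n+4(N_1+N_2)$ variables by at most $3(N_1+N_2)$ equations. These two numbers add up to at most $16dn$. The equations and the displayed function have degree $\leq d+1$, so \eqref{katz} gives the required bound.
\end{proof}

\subsection{Short divisors}

\begin{proposition}\label{short}
Let $D_1,D_2\in\Fq[T]$ be monic of degree $<r$, with $D_1$ prime to $b$. Then
$$\sum_{f\in M_n,\ D_1\mid F,\ D_2\mid G}\chi(f)\ =\ \mathbf 1_{\xi=0}\,\frac{q^n}{|D_1D_2|}+O(d^nq^{n-16r}).$$
\end{proposition}

\begin{proof}
Put $E=D_1D_2$. Divide $M_n(\Fq)$ into classes $f=f_1+Ew$, with $f_1$ fixed and $\deg w<n-\deg E$. The condition $D_1\mid F$ selects a proportion $1/|D_1|$ of the classes. We detect $D_2\mid G$ by averaging $\psi(\res(aG/D_2))$ over $\deg a<\deg D_2$. The pair $(\xi,a)=(0,0)$ gives the main term.

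Consider any other pair. Then $v=(\xi D_2+a)D_1$ is non-zero of degree $<3r\leq2L$. The terms of $g$ of degree $>e$ contribute a constant to the phase on each class. By \eqref{residues}, the rest of the phase is $\res(vS(f_1+Ew)/E)$. This is a polynomial in $w$ of degree $\leq e$, and the differential at $w$ of its part of degree $e$ is
$$w'\longmapsto e\res\bigl(v\alpha_e(Ew)^{e-1}w'\bigr).$$
If this differential vanishes, then $Ew\in Z_{e-1}(2L)$.

For $e=1$, Lemma \ref{height} shows that the phase is a non-constant affine function, so the sum over the class is zero. For $e\geq2$, it shows that the critical locus has codimension $\geq2L-2r\geq L$. By Lemma \ref{birch}, the average over the class then has absolute value at most $d^nq^{-2^{1-d}L}=d^nq^{-16r}$.
\end{proof}

\subsection{The asymptotic formula for normalized data}

Let $\varphi$ be Euler's function on $\Fq[T]$.

\begin{proposition}\label{asymptotic}
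Up to errors $O(q^{n-\eps n/5})$, we have
$$\sum_{f\in M_n}\chi(f)\theta(G)=\mathbf 1_{\xi=0}\,q^n,\qquad\sum_{f\in M_n}\chi(f)\theta(F)\theta(G)=\mathbf 1_{\xi=0}\,\frac{|b|}{\varphi(b)}\,q^n.$$
If $\theta(G)$ is replaced by $\mu(G)$, both sums are $O(q^{n-\eps n/5})$.
\end{proposition}

\begin{proof}
We first check that $\theta$ may be replaced by $\Lambda$. The polynomial $F$ is a proper prime power for $O(q^{n/2})$ values of $f$. If $G$ is a proper prime power, then $G=a^2a'$ with $a,a'\in\Fq[T]$ monic and $\deg a\geq N_2/3\geq2r$. For each value of $\deg a$, the variety of such triples $(f,a,a')$ is finite over a subset of $\Sigma\cap M_n$. By Lemma \ref{exceptional}(a) and \eqref{bezout}, it has at most $(d+2)^{N_2}q^{n-2r}$ rational points. Both contributions are negligible, by \eqref{large}.

Since $\Lambda(H)=-\sum_{D\mid H}\mu(D)\deg D$, the two sums become $-\sum_jj\,\Xi_{0,j}$ and $\sum_{i,j}ij\,\Xi_{i,j}$. With $\mu(G)$ they become $\Xi_{0,N_2}$ and $-\sum_ii\,\Xi_{i,N_2}$. By Proposition \ref{long} and \eqref{large}, the terms with $\max(i,j)\geq r$ contribute $O(n^4q^{n-\eps n/4})$. This proves the last assertion.

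To the remaining terms we apply Proposition \ref{short}, noting that every divisor of $F$ is prime to $b$. The errors add up to $O(n^2d^nq^{n-14r})$. The main terms are $\mathbf 1_{\xi=0}q^n\kappa_1$ and $\mathbf 1_{\xi=0}q^n\kappa_b\kappa_1$, where
$$\kappa_b=-\sum_{\deg D<r,\ (D,b)=1}\frac{\mu(D)\deg D}{|D|}.$$
The power series
$$\sum_{(D,b)=1}\mu(D)x^{\deg D}=(1-qx)\prod_{\pi\mid b\text{ prime}}(1-x^{\deg\pi})^{-1}$$
has radius of convergence $\geq1$. Applying $-x\,\frac{d}{dx}$ at $x=1/q$ gives $\kappa_b=|b|/\varphi(b)+O(q^{-r/2})$, and likewise for $\kappa_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}

Let $g$ be irrational of degree $d$, and let $n_0$ be a large admissible degree. The indicator function of $|\{x\}|<q^{-h}$ is the average of $\psi(\res(\xi x))$ over $\deg\xi<h$. It therefore suffices to show, uniformly for $\deg\xi<\eps n_0$, that
\begin{equation}\label{twisted}
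\sum_{f\in M_{n_0}}\psi\bigl(\res(\xi g(f))\bigr)\lambda(f)\,\theta([g(f)])=\mathbf 1_{\xi=0}\,q^{n_0}+O(q^{n_0-\eps n_0/5}),
\end{equation}
and that the same holds without the main term when $\theta([g(f)])$ is replaced by $\mu([g(f)])$.

\subsubsection{Reduction to normalized data}
Let $b$ be a monic common denominator of the coefficients $\alpha_i$ with $i>e$, and put $n=n_0-\deg b$. Every element of $M_{n_0}(\Fq)$ is uniquely of the form $bf+c$, with $f\in M_n(\Fq)$ and $\deg c<\deg b$.

Fix $c$ and consider $g(bX+c)$. Its coefficients of degree $>e$ lie in $\Fq[T]$, and its coefficient of degree $e$ is congruent to $b^e\alpha_e$ modulo $\Fq[T]$. We check \eqref{W} for this coefficient.

By admissibility, $\alpha_e$ has a convergent whose denominator has some degree $H$ with $\eta n_0\leq H\leq n_0/2$. Comparing $\alpha_e$ with this convergent shows that $\deg\{v\alpha_e\}\geq-H$ for every non-zero $v\in k[T]$ of degree $<H$. For such $v$ there is thus a $w$ of degree $<H$ with $\res(v\alpha_ew)\neq0$. For large $n_0$ we have $H\leq n-2L$, and hence
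$$\hgt(b^e\alpha_e)\ \geq\ H-e\deg b\ >\ 3^dL.$$

Next, delete the monomials of degree $<-2dn$ from all coefficients of $g(bX+c)$. For large $n_0$ we have $\deg\xi<r\leq n$, so this changes neither the summands in \eqref{twisted} nor condition \eqref{W}. Finally, multiply the polynomial by an element of $\Fq^\times$, and $\xi$ by its inverse, so that the top coefficient has leading coefficient $1$. The conditions of Subsection \ref{normalized} on $g$, $e$ and $\xi$ now hold.

\subsubsection{Summation over the residue classes}
For $\lambda=1$ the polynomial $F$ plays no role, and we take $F=f$. By Proposition \ref{asymptotic}, each of the $|b|$ classes contributes $\mathbf 1_{\xi=0}q^n$ to \eqref{twisted}, up to an acceptable error.

For $\lambda=\theta$ only the $\varphi(b)$ classes with $c$ prime to $b$ contribute, and we take $F=bf+c$. Each of them contributes $\mathbf 1_{\xi=0}q^n|b|/\varphi(b)$, again up to an acceptable error.

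In both cases the total is $\mathbf 1_{\xi=0}q^{n_0}$, which proves \eqref{twisted}. The statement for $\mu$ follows in the same way from the last assertion of Proposition \ref{asymptotic}. This completes the proof of Theorem \ref{main}, and of Theorem A. \qed

\end{document}
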